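\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\newcommand{\oJ}{\overline{J}}
\newcommand{\oDelta}{\overline{\Delta}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\bR}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
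\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A boundary characterization of Poincar\'e--Einstein manifolds]{A boundary characterization of Poincar\'e--Einstein manifolds via the Paneitz operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dirichlet-to-Neumann operator of the Paneitz operator on a compact manifold with boundary is a conformally covariant two-by-two matrix. Case showed that it is diagonal on compactifications of Poincar\'e--Einstein manifolds. We prove the converse for all smooth metrics in dimensions at least three. If the off-diagonal entry vanishes, or is merely local, on one open subset of the boundary, then the manifold is a union of Poincar\'e--Einstein manifolds glued along their conformal infinities. Under either of two standard positivity assumptions there is only one piece.
\end{abstract}
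\maketitle

\section{Introduction}
\label{sec:intro}

On a compact manifold with boundary, the conformal Laplacian determines one conformally covariant Dirichlet-to-Neumann operator, and the Paneitz operator determines a two-by-two matrix of them. The first is related to scattering theory without any Einstein assumption~\cite{GG}. The second has been related to scattering theory, and thereby to sharp Sobolev trace inequalities, on Poincar\'e--Einstein manifolds~\cite{Case,CaseChang}. In this article we show that the Einstein condition is necessary, and that it is detected by a single entry of the matrix on an arbitrarily small part of the boundary.

Let $(X^{n+1},g)$, $n\geq2$, be a smooth compact connected Riemannian manifold with nonempty boundary $(M^n,h)$. Denote by $P$ the Schouten tensor, by $J$ its trace, and by $\delta$ the divergence. The conformal Laplacian is $L_2=-\Delta+\frac{n-1}{2}J$, and the Paneitz operator is
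\[ Lu=\Delta^2u+\delta\bigl((4P-(n-1)Jg)(\nabla u)\bigr)+\frac{n-3}{2}\Bigl(-\Delta J-2|P|^2+\frac{n+1}{2}J^2\Bigr)u . \]
Extending work of Chang and Qing~\cite{ChangQing} and of Branson and Gover~\cite{BransonGover}, Case~\cite{Case} described conformally covariant boundary operators $B_k=B_k^3$ of normal order $k\in\{0,1,2,3\}$ for which
\[ \mQ_4(u,v)=\int_X u\,Lv+\oint_M\bigl(B_0u\,B_3v+B_1u\,B_2v\bigr) \]
is symmetric. As in~\cite{Case}, we assume throughout that
\begin{equation}
 \label{eqn:kernel}
 \ker L\cap\ker B_0\cap\ker B_1=\{0\} .
\end{equation}
Each pair $f,\psi\in C^\infty(M)$ then has a unique extension $u_{f,\psi}\in\ker L$ with $B_0u_{f,\psi}=f$ and $B_1u_{f,\psi}=\psi$, and
\[ \begin{pmatrix}B_3u_{f,\psi}\\ B_2u_{f,\psi}\end{pmatrix}=\begin{pmatrix}2\mB_3&\mC^\ast\\ \mC&2\mB_1\end{pmatrix}\begin{pmatrix}f\\ \psi\end{pmatrix} \]
defines conformally covariant pseudodifferential operators $\mB_1,\mB_3,\mC$ on $M$.

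Suppose that $g$ is a compactification of a Poincar\'e--Einstein metric, meaning that $g_+=\sigma^{-2}g$ satisfies $\Ric(g_+)=-ng_+$ for a smooth defining function $\sigma$. Case proved~\cite[Theorem~1.4]{Case} that then $\mC=0$, and that $\mB_1$ and $\mB_3$ are the fractional GJMS operators $P_1$ and $P_3$ of Graham and Zworski~\cite{GZ}. In~\cite[Section~4]{Case} he raised the problem of characterizing when the \emph{decoupling} $\mC=0$ occurs, and he asked whether the relation to $P_1$ and $P_3$ persists without the Einstein condition.

To state our answer, set
\begin{equation}
 \label{eqn:Z}
 Z(\sigma)=\sigma\nabla^2\sigma+\sigma^2P+\frac12\left(1-|\nabla\sigma|^2\right)g .
\end{equation}
Where $\sigma\neq0$, the equation $Z(\sigma)=0$ says that $g_+=\sigma^{-2}g$ satisfies $\Ric(g_+)=-ng_+$. Where $\sigma=0$, it says that $|\nabla\sigma|=1$. Its solutions are the normalized almost Einstein scales of negative scalar curvature~\cite{Gover2010}.

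\begin{thm}
 \label{thm:main}
 Let $(X^{n+1},g)$, $n\geq2$, be a compact connected Riemannian manifold with boundary $M$ which satisfies~\eqref{eqn:kernel}, and let $\Gamma\subset M$ be a nonempty open set. The following are equivalent.
 \begin{enumerate}
  \item $\oint\psi\,\mC f=0$ for all $f,\psi\in C_c^\infty(\Gamma)$ with disjoint supports.
  \item $\mC=0$.
  \item There is a function $\Theta\in C^\infty(X)$ which vanishes on $M$ and which, near each point of $X$, is the square of a smooth solution of $Z(\sigma)=0$.
 \end{enumerate}
 Moreover, the function $\Theta$ is unique.
\end{thm}

The zero set of $\Theta$ consists of $M$ and a possibly empty closed interior hypersurface $\Sigma$. The metric $\Theta^{-1}g$ is Poincar\'e--Einstein on each piece obtained by cutting $X$ along $\Sigma$. The hypersurface can be nonempty (Remark~\ref{rk:example}), but the usual positivity assumptions exclude it. Let $\lambda_1(L_2)$ denote the first Dirichlet eigenvalue of $L_2$.

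\begin{cor}
 \label{cor:pe}
 In the setting of Theorem~\ref{thm:main}, suppose either that some component of $M$ is conformal to a manifold of nonnegative scalar curvature, or that $n\geq3$ and $\lambda_1(L_2)>0$. Then $\mC=0$ if and only if $g$ is a compactification of a Poincar\'e--Einstein metric.

 Furthermore, let $g_+$ be an asymptotically hyperbolic metric conformal to $g$ for which $P_1$ is defined as in~\cite[Section~4]{Case}. Then $B_2u=2P_1B_1u$ for all $u\in\ker L$ if and only if $g_+$ is Einstein.
\end{cor}

The sharp trace inequality of~\cite[Corollary~1.5]{Case} is rigid in the same way. Set $\mE_4(u)=\mQ_4(u,u)$.

\begin{cor}
 \label{cor:trace}
 Suppose that the first Dirichlet eigenvalue of $L$ is positive. The inequality
 \[ \frac12\mE_4(u)\geq\oint_Mf\,\mB_3f+\oint_M\psi\,\mB_1\psi,\qquad f=B_0u,\quad\psi=B_1u, \]
 holds for all $u\in C^\infty(X)$ if and only if condition (3) of Theorem~\ref{thm:main} holds.
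\end{cor}

We also show that the equality $\mB_1=P_1$ alone forces $M$ to be umbilic (Proposition~\ref{prop:P1}), so that Case's second question has a negative answer. We do not classify the metrics for which only the diagonal equalities $\mB_k=P_k$ hold.

There are two earlier local results in the direction of Theorem~\ref{thm:main}. Robert~\cite{Robert} observed that the Paneitz operator is a product of two shifted Laplacians only at Einstein metrics. Blitz, Gover and Waldron~\cite{BGW} characterized, by the vanishing of conformal fundamental forms, the conformal classes which contain a metric that is Einstein to a finite order at the boundary. No local boundary invariant can decide whether the interior is conformally Einstein, because the metric can be changed away from $M$. Theorem~\ref{thm:main} says that the nonlocal invariant $\mC$ does decide this. For related work on Dirichlet-to-Neumann and scattering operators, see~\cite{CMY,Gover2007}.

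Our proof studies the projection $\Pi\colon u_{f,\psi}\mapsto u_{0,\psi}$ of $\ker L$. Decoupling means that $\Pi$ acts locally on Cauchy data. We show that $\Pi$ is then a second-order differential operator on all of $X$, and we read off $\Theta$ from its principal symbol. A symbol computation in the spirit of Lee and Uhlmann~\cite{LeeUhlmann} gives this to infinite order along $\Gamma$. The main difficulty is to pass into the interior without analyticity.

For this we adapt the continuation of Green kernels introduced in OpenAI's solution of the smooth anisotropic Calder\'on problem~\cite{OpenAI} and simplified by C\^arstea, Feizmohammadi, Krupchyk and Uhlmann~\cite{CFKU}. Three ideas come from those articles: continuation down to shrinking tubes about the diagonal, the use of negatively curved conformal metrics to define the tubes, and integration by parts with the difference of the two Laplacians on the product. Their theorems concern scalar second-order operators. We need systems and kernels with singularities of any finite order, so we prove the required statement, Theorem~\ref{thm:continuation}, in full. Its polynomial bound comes from an estimate for a Koszul complex, modeled on H\"ormander's method for $\bar\partial$~\cite{Hormander1965}.

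The remaining sections are arranged as follows.

Section~\ref{sec:scales} relates the equation $Z(\sigma)=0$ to factorizations of $L$.

Section~\ref{sec:boundary} solves this equation to infinite order along $\Gamma$.

Sections~\ref{sec:continuation} and~\ref{sec:estimates} prove the continuation theorem.

Section~\ref{sec:interior} proves Theorem~\ref{thm:main} and its corollaries.

\section{Einstein scales and the Paneitz operator}
\label{sec:scales}

We write $\eta$ for the outward unit normal, $A$ for the second fundamental form, $A_0$ for its tracefree part, and $H$ for its trace. Bars denote intrinsic quantities of $(M,h)$; if $n=2$, then $\oJ$ is the Gauss curvature. A function is \emph{flat} on a set if it vanishes there to infinite order.

By conformal covariance, we only need the boundary operators of~\cite{Case} when $H=0$. In that case $B_0u=u$, $B_1u=\eta u$, and
\begin{equation}
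 \label{eqn:B}
 \begin{split}
  B_2u&=-\oDelta u+\nabla^2u(\eta,\eta)+\tfrac{n-3}{2}\bigl(\oJ-P(\eta,\eta)\bigr)u,\\
  B_3u&=-\eta\Delta u-2\oDelta\eta u+S\eta u\qquad\text{if }u|_M=0,
 \end{split}
\end{equation}
where $S=\frac{n-7}{2}P(\eta,\eta)+\frac{3n-5}{2}\oJ+\frac12|A_0|^2$. If $v|_M=0$, the symmetry of $\mQ_4$ reads
\begin{equation}
 \label{eqn:green}
 \int_X(u\,Lv-v\,Lu)=\oint_M\bigl(B_1v\,B_2u-B_0u\,B_3v-B_1u\,B_2v\bigr).
\end{equation}
We denote by $G$ both the Dirichlet inverse of $L$ and its kernel.

An operator on vector-valued functions is of \emph{Laplace type} if it is $\Delta$ plus a first-order matrix operator with smooth coefficients. Its solutions have the unique continuation property~\cite{Aronszajn}. In local coordinates, set
\[ \mJ_ku=\bigl(\partial^\alpha u,\ \partial^\beta\Delta u\bigr)_{|\alpha|\leq k,\ |\beta|\leq k-1},\qquad k\geq1 . \]
Since $L-\Delta^2$ has order two, $\Delta\mJ_ku$ is a first-order linear expression in $\mJ_ku$ plus the terms $\partial^\beta Lu$. In particular, if $Lu=0$, then $\mJ_ku$ solves a fixed system of Laplace type. Hence solutions of $Lu=0$ have the unique continuation property from open sets. Extending by zero, they also have it from vanishing Cauchy data on an open subset of $M$.

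The next lemma is a standard duality argument (cf.\ \cite[Section~2]{OpenAI}).

\begin{lem}
 \label{lem:jets}
 Let $\Gamma\subset M$ be nonempty and open. Every $3$-jet at an interior point of $X$ is the jet of an element of $\mH_\Gamma=\{u_{f,\psi}: f,\psi\in C_c^\infty(\Gamma)\}$.
\end{lem}

\begin{proof}
 Let $\ell$ be a distribution of order at most three which is supported at the point and annihilates $\mH_\Gamma$. By~\eqref{eqn:green}, the Cauchy data of $G\ell$ vanish on $\Gamma$, so $G\ell$ is supported at the point. If it were nonzero, then $\ell=LG\ell$ would have order at least four.
\end{proof}

Set $\kappa=\frac{n-3}{2}$. Given a smooth function $\sigma$, define $D=D_\sigma$ by
\begin{equation}
 \label{eqn:D}
 2Du=-\sigma^2\Delta u+2\sigma\lp\nabla\sigma,\nabla u\rp-\kappa\sigma(\Delta\sigma)u+\frac{n^2-9}{4}\left(|\nabla\sigma|^2-1\right)u .
\end{equation}
Note that $D_{-\sigma}=D_\sigma$. Define also
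\[ E=\sigma^4L-4D(D-1),\qquad R=LD-D^\ast L . \]
All three operators have smooth coefficients.

\begin{lem}
 \label{lem:factor}
 Where $\sigma\neq0$, set $g_+=\sigma^{-2}g$, $Z=Z(\sigma)$ and $j=\tr_gZ$. Then $R=\sigma^{-4}[E,D]$, and
 \begin{align}
  \label{eqn:D_conj} 2D&=|\sigma|^{-\kappa}\Bigl(-\Delta_{g_+}-\frac{n^2-9}{4}\Bigr)|\sigma|^{\kappa}=2+\sigma^3L_2\sigma^{-1}-\frac{n-1}{2}j,\\
  \label{eqn:E} |\sigma|^\kappa E|\sigma|^{-\kappa}&=\delta_{g_+}\Bigl(\bigl(4\sigma^{-2}Z-(n-1)jg_+\bigr)(\nabla_{g_+}\,\cdot\,)\Bigr)\\
  \notag &\quad+\kappa\Bigl(-(\Delta_{g_+}j)-2|Z|_g^2+\frac{n+1}{2}j^2-\frac{(n-1)(n+3)}{2}j\Bigr).
 \end{align}
\end{lem}

\begin{proof}
 The Schouten tensor of $g_+$ is $\sigma^{-2}Z-\frac12g_+$, and $\Delta_{g_+}=\sigma^2\Delta-(n-1)\sigma\lp\nabla\sigma,\nabla\,\cdot\,\rp$. Together with the conformal covariance of $L_2$, this gives~\eqref{eqn:D_conj}. Inserting the Schouten tensor into $\sigma^4L=|\sigma|^{-\kappa}L_{g_+}|\sigma|^\kappa$ gives~\eqref{eqn:E}. Finally, \eqref{eqn:D_conj} shows that $D^\ast=\sigma^{-4}D\sigma^4$, which gives the formula for $R$.
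\end{proof}

Thus $R$ has order at most three, and $D$ is conformally covariant when $\sigma$ is given weight one. If $Z(\sigma)=0$, then $E=R=0$. If $\sigma$ is a defining function and $Z(\sigma)$ is flat on $\Gamma$, then so are the coefficients of $E$ and $R$.

If $Z(\sigma)=0$, then $\nabla^2\sigma+\sigma P$ is pure trace, and so $(\sigma,d\sigma,\Delta\sigma+J\sigma)$ is parallel for a smooth linear connection determined by $g$~\cite{BEG}. By parallel transport along rays, a solution on a small open ball or half-ball extends smoothly to the closure. Since $d\sigma\neq0$ on the zero set, a solution is locally determined up to sign by its square.

The following converse extends Robert's observation~\cite{Robert} to factors which may degenerate.

\begin{lem}
 \label{lem:converse}
 Let $\Pi=-\frac12\Theta\Delta+(\text{lower order terms})$ have smooth real coefficients near $p\in X$, and suppose that $4\Pi(\Pi-1)=\Theta^2L$. Let $\sigma_0$ be a smooth function with $Z(\sigma_0)(p)=0$. Suppose that one of the following holds.
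 \begin{enumerate}
  \item The point $p$ is interior and $\Theta-\sigma_0^2$ is flat at $p$.
  \item The point $p$ lies in $M$, the function $\sigma_0$ is a defining function, and $\Theta-\sigma_0^2$ is flat on $M$.
 \end{enumerate}
 Then $\Pi=D_\sigma$ near $p$ for a smooth solution of $Z(\sigma)=0$.
\end{lem}

\begin{proof}
 Where $\Theta\neq0$, set $g'=|\Theta|^{-1}g$. Conjugation by $|\Theta|^{\kappa/2}$ takes $\Theta^2L$ to $L_{g'}$ and takes $2\Pi-1$ to $\pm(\Delta_{g'}+Y+c)$, for a vector field $Y$ and a function $c$. Hence $(\Delta_{g'}+Y+c)^2=L_{g'}+1$. The third-order terms give $Y=0$, and the second-order terms then give $2cg'=4P_{g'}-(n-1)J_{g'}g'$. Therefore, where $\Theta\ne0$, the metric $g'$ is Einstein and $\Pi$ is determined by $\Theta$.

 We claim that $\Theta=\sigma^2$ near $p$ for a smooth $\sigma$ with $Z(\sigma)(p)=0$. If $\sigma_0(p)\neq0$ or $p\in M$, take $\sigma=\sigma_0(\Theta/\sigma_0^2)^{1/2}$. Otherwise $p$ is a critical point of $\Theta$ with Hessian $2\,d\sigma_0^2$. The splitting lemma gives coordinates $(z,x')$ centered at $p$ with $\Theta=z^2+e(x')$ and $dz=d\sigma_0$ at $p$. At a point $(0,x')$ with $e(x')\neq0$, the Einstein equation says that
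 \[ \nabla^2\Theta+2\Theta P-\frac{d\Theta\otimes d\Theta}{2\Theta} \]
 is a multiple of $g$. The kernel of $d\Theta$ has dimension at least two and contains $\partial_z$. If such points accumulated at $p$, then $dz^2$ would be a multiple of $g$ on a two-plane in $T_pX$ containing $\partial_z$, which is impossible. Thus $e=0$ near $p$, and we take $\sigma=z$.

 The zero set of $\sigma$ is nowhere dense near $p$. Off this set, Schur's lemma gives $Z(\sigma)=cg$ with $c$ locally constant. Since $Z(\sigma)$ is smooth and vanishes at $p$, it vanishes near $p$. Now $D_\sigma$ satisfies the same identity as $\Pi$, so $\Pi=D_\sigma$.
\end{proof}

\section{The Einstein equation at the boundary}
\label{sec:boundary}

Let $\sigma$ be a defining function near $\Gamma$ with $|d\sigma|=1$ on $\Gamma$. After a simultaneous conformal rescaling of $g$ and $\sigma$, we may assume near any compact subset of $\Gamma$ that $\sigma=t$ and $g=dt^2+h_t$~\cite[Lemma~5.2]{GrahamLee}. We call this the \emph{geodesic gauge}. In it $\eta=-\partial_t$ and $Z=t\nabla^2t+t^2P$.

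\begin{lem}
 \label{lem:D_boundary}
 Suppose that $H=0$ in the geodesic gauge. Then $B_0Du=0$ and $B_1Du=B_1u$ for all smooth $u$. There is a function $\beta$ on $\Gamma$ such that
 \[ B_2Du=B_2u,\qquad B_3Du=\beta B_1u\qquad\text{whenever }u|_M=0 . \]
 If $Z=O(t^3)$, then $\beta=0$, and $B_2Du=B_2u$ for all smooth $u$.
\end{lem}

\begin{proof}
 Write $u\sim\sum u_it^i$ and $\Delta t=\theta t+O(t^2)$. By~\eqref{eqn:D},
 \[ Du=u_1t+\tfrac12\bigl(2u_2-\oDelta u_0-\kappa\theta u_0\bigr)t^2+O(t^3) . \]
 If $u_0=0$, the coefficient of $t^3$ is $-\frac12(\oDelta+\frac{n-1}{2}\theta)u_1$, while $B_3u=6u_3+(3\oDelta+\theta-S)u_1$. This gives the first assertions, with $\beta=S+\frac{3n-5}{2}\theta$. If $Z=O(t^3)$, then $A=0$, $P(\eta,\eta)=0$ and $\theta=-J$ on $\Gamma$. The Gauss equation gives $J=\oJ$, and the last assertion follows from~\eqref{eqn:B}.
\end{proof}

We use the standard description of the Poisson operators of an elliptic boundary value problem~\cite{BdM}. Let $x$ be coordinates on $\Gamma$, let $\xi\neq0$, and let $f=\varphi(x)e^{i\lambda x\cdot\xi}$ with $\varphi$ compactly supported. As $\lambda\to\infty$,
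\begin{equation}
 \label{eqn:poisson}
 \begin{aligned}
  u_{f,0}&=e^{i\lambda x\cdot\xi}\bigl(\varphi\,v_0(\lambda t)+O(\lambda^{-1})\bigr),& v_0(t)&=(1+t|\xi|)e^{-t|\xi|},\\
  \lambda u_{0,f}&=e^{i\lambda x\cdot\xi}\bigl(\varphi\,v_1(\lambda t)+O(\lambda^{-1})\bigr),& v_1(t)&=-te^{-t|\xi|}.
 \end{aligned}
\end{equation}
The remainders are measured in the space of smooth functions of $(x,\lambda t)$ which decay rapidly in the second variable. Away from $\supp\varphi$ both solutions are $O(\lambda^{-\infty})$.

Consider an operator $t^l\sum c_{i\alpha}(x,t)(t\partial_t)^i(t\partial_x)^\alpha$ with smooth coefficients $c_{i\alpha}$. Its \emph{model} of weight $l$ at $(x,\xi)$ is the ordinary differential operator obtained by evaluating the $c_{i\alpha}$ at $(x,0)$ and replacing $\partial_x$ by $i\xi$. Passing to models respects composition.

\begin{prop}
 \label{prop:formal}
 Suppose that condition (1) of Theorem~\ref{thm:main} holds. After shrinking $\Gamma$, there is a defining function $\sigma$ such that $Z(\sigma)$ is flat on $\Gamma$. Moreover, $D_\sigma u_{f,\psi}-u_{0,\psi}$ is flat on $\Gamma$ for all $f,\psi\in C_c^\infty(\Gamma)$.
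\end{prop}

\begin{proof}
 We may assume that $\Gamma$ is a coordinate ball. By Peetre's theorem, the restriction of $\mC$ to $\Gamma$ is a differential operator.

 Suppose that $Z(\sigma)=O(\sigma^m)$ on $\Gamma$ for some $m\geq1$. For $m=1$ this holds for the distance to $M$. In the geodesic gauge write $Z=t^mk+O(t^{m+1})$. Replacing $t$ by $t(1+ct^m)$, with $c\in C^\infty(\Gamma)$, adds $(m+1)c(m\,dt^2-g)$ to $k$. We may therefore arrange that $\tr_hk=0$. We show that then $k=0$.

 Return to the geodesic gauge. The contracted Bianchi identity for $g_+$ is
 \[ \delta Z-(n+1)t^{-1}Z(\partial_t,\cdot)+t^{-1}j\,dt=dj . \]
 Its leading term is $(m-n-1)k(\partial_t,\cdot)=(m-1)(\tr_gk)\,dt$. Hence $k(\partial_t,\partial_t)=0$, and $k(\partial_t,\cdot)=0$ unless $m=n+1\geq3$. In particular, $j=O(t^{m+1})$ and $H=0$.

 Let $f,\psi\in C_c^\infty(\Gamma)$. Let $\chi$ be a cutoff function which equals one near their supports and is supported where the gauge is defined. Apply~\eqref{eqn:green} to $u_{f,0}$ and $\chi Du_{0,\psi}$. By Lemma~\ref{lem:D_boundary},
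 \begin{equation}
  \label{eqn:C_identity}
  \oint_M\psi\,(\mC-\beta)f=\int_X\chi\,u_{f,0}\,Ru_{0,\psi}+\int_Xu_{f,0}\,[L,\chi]Du_{0,\psi} .
 \end{equation}
 By~\eqref{eqn:D} and~\eqref{eqn:E}, the models of $D$ and $E$, of weights $0$ and $m$, are given by
 \begin{align*}
  2D_0&=-t^2\partial_t^2+2t\partial_t+t^2|\xi|^2,\\
  t^{-4}E_0&=-4k(\xi,\xi)t^{m-2}+4ik(\partial_t,\xi)\bigl(2t^{m-2}\partial_t+(m-2)t^{m-3}\bigr).
 \end{align*}
 The operator $R$ has smooth coefficients, and its model of weight $m-4$ is $t^{-4}[E_0,D_0]$. Take $\psi=\varphi e^{i\lambda x\cdot\xi}$ and $f=\overline\psi$, with $\varphi$ real. By~\eqref{eqn:poisson}, the right side of~\eqref{eqn:C_identity} equals
 \[ \lambda^{2-m}\oint\varphi^2c(x,\xi)+O(\lambda^{1-m}),\qquad c=\int_0^\infty v_0\,t^{-4}[E_0,D_0]v_1\,dt . \]
 Now $D_0v_0=0$ and $D_0v_1=v_1$, and $D_0$ is symmetric for $t^{-4}dt$. Since $E_0v_1=O(t^4)$, integration by parts produces no boundary terms. Thus $c=\int v_0t^{-4}E_0v_1\,dt$. Using $v_0v_1'-v_0'v_1=-e^{-2t|\xi|}$, we obtain
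 \[ c=4k(\xi,\xi)\int_0^\infty t^{m-1}(1+t|\xi|)e^{-2t|\xi|}dt-4ik(\partial_t,\xi)\int_0^\infty t^{m-2}e^{-2t|\xi|}dt , \]
 where the second term is absent if $m\leq2$.

 The left side of~\eqref{eqn:C_identity} is a polynomial in $\lambda\xi$. Since $\varphi$ is arbitrary, $c(x,\cdot)$ is a homogeneous polynomial of degree $2-m$. If $m\geq3$, then $c=0$, and taking real and imaginary parts gives $k=0$. If $m=2$, then $k(\xi,\xi)/|\xi|^2$ is constant, and so the tracefree tensor $k$ vanishes. If $m=1$, then the even function $k(\xi,\xi)/|\xi|$ is linear, and again $k=0$.

 By induction and Borel's lemma, we obtain $\sigma$ with $Z(\sigma)$ flat on $\Gamma$. Shrink $\Gamma$ and fix the geodesic gauge. Now $\beta=0$ and $R$ is flat. For $f=\varphi_1e^{-i\lambda x\cdot\xi}$ and $\psi=\varphi_2e^{i\lambda x\cdot\xi}$, the polynomial~\eqref{eqn:C_identity} is $O(\lambda^{-\infty})$, and so it vanishes. Setting $\lambda=0$, we find that
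 \[ B_2u_{f,0}=0=B_3u_{0,\psi}\quad\text{on $\Gamma$, for all }f,\psi\in C_c^\infty(\Gamma). \]
 By Lemma~\ref{lem:D_boundary}, $w=Du_{f,0}$ is $O(t^3)$ and $w'=(D-1)u_{0,\psi}$ is $O(t^4)$. Since $E$ is flat, so are $(D-1)w$ and $Dw'$. But $D$ multiplies a leading term of order $t^i$ by $\frac12i(3-i)$. This number is different from $1$ for $i\geq3$ and different from $0$ for $i\geq4$. Hence $w$ and $w'$ are flat.
\end{proof}

The same computation applies to $P_1$. Let $g_+=t^{-2}g$ be asymptotically hyperbolic, in the geodesic gauge near $M$. The definition of $P_1$ in~\cite[Section~4]{Case} assumes that $H=0$ and that $\frac{n^2-1}{4}$ is not an eigenvalue of $-\Delta_{g_+}$. Then $j=O(t^2)$, and~\eqref{eqn:D_conj} identifies $P_1$ with the Dirichlet-to-Neumann operator of the smooth Schr\"odinger operator
\begin{equation}
 \label{eqn:schrodinger}
 L_2-\frac{n-1}{2}\,t^{-2}j .
\end{equation}

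\begin{prop}
 \label{prop:P1}
 The operator $\mB_1-P_1$ has order at most zero, and its symbol of order zero is $A_0(\xi,\xi)/(2|\xi|^2)$.
\end{prop}

\begin{proof}
 Let $w$ be in the kernel of~\eqref{eqn:schrodinger}, with boundary value $\psi=\varphi e^{i\lambda x\cdot\xi}$, and set $v=-tw$. Then $Dv=v$, $B_1v=\psi$ and $B_2v=2P_1\psi$. By~\eqref{eqn:green},
 \[ 2\oint_M\overline\psi\,(\mB_1-P_1)\psi=\int_Xu_{0,\overline\psi}\,t^{-4}Ev . \]
 Both functions on the right vanish on $M$ and have the leading profile $v_1$. Here $m=1$ and $k=-A_0$. Hence the right side tends to the integral of $\varphi^2$ against
 \[ 4A_0(\xi,\xi)\int_0^\infty t^{-1}v_1^2\,dt=\frac{A_0(\xi,\xi)}{|\xi|^2} . \qedhere \]
\end{proof}

\section{Continuation of kernels}
\label{sec:continuation}

Let $W\subset\bR^{n+1}$ be a ball centered at the origin, equipped with a smooth metric $g$. Write $x=(x_0,\dotsc,x_n)$ and $W^+=W\cap\{x_0>0\}$. Let $T_1,T_2$ be real operators of Laplace type on functions with values in $\bR^{m_1}$ and $\bR^{m_2}$. We let them act in $x$ and $y$, respectively, on functions $K(x,y)$ with values in $\bR^{m_1}\otimes\bR^{m_2}$. They then commute.

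Call $K$ a \emph{joint solution} if $T_1K=T_2K=0$. Since $T_1+T_2$ is of Laplace type, joint solutions are smooth and have the unique continuation property. Multiplying the $T_i$ by positive functions, we may replace $g$ by any conformal metric.

\begin{thm}
 \label{thm:continuation}
 Let $K$ be a joint solution off the diagonal in $(W^+\times W)\cup(W\times W^+)$. Suppose that on each compact subset of $W^+\times W^+$ it is bounded by a constant times a power of $|x-y|^{-1}$. Then there is a ball $U$ about the origin such that $K$ extends as a joint solution to $U\times U$ minus the diagonal, and $|K|\leq C|x-y|^{-C}$ there.
\end{thm}

In this section we construct the extension, following the strategy of~\cite{CFKU,OpenAI}. The bound is proved in Section~\ref{sec:estimates}.

Call $\varphi$ a \emph{Carleman weight} if $d\varphi\neq0$ and $\nabla^2\varphi(\nu,\nu)+\nabla^2\varphi(e,e)>0$ for $\nu=\nabla\varphi/|\nabla\varphi|$ and all unit vectors $e\perp\nu$. If $\phi$ has no critical points on a compact set, then $e^{\mu\phi}$ is a Carleman weight there for large $\mu$. For such a weight, the classical Carleman estimate~\cite[Chapter~VIII]{Hormander1963} bounds $\tau^{3/2}\|e^{\tau\varphi}u\|+\tau^{1/2}\|e^{\tau\varphi}\nabla u\|$ by $C\|e^{\tau\varphi}\Delta u\|$. Hence, for $T$ of Laplace type, $u$ supported in a fixed compact set, and $\tau$ large,
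\begin{equation}
 \label{eqn:carleman}
 \|e^{\tau\varphi}u\|\leq C\|e^{\tau\varphi}Tu\| .
\end{equation}

\begin{lem}
 \label{lem:hartogs}
 Let $W_1,W_2\Subset W$ and $W_1'\Subset W_1$ be open. Let $\varphi_i$ be a Carleman weight near $\overline{W_i}$, and set $\varphi=\varphi_1(x)+\varphi_2(y)$. Suppose that $K$ is a joint solution near $\partial(W_1\times W_2)\cap\{\varphi\geq0\}$. Then there is a joint solution on $(W_1'\times W_2)\cap\{\varphi>0\}$ which equals $K$ for $y$ near $\partial W_2$.
\end{lem}

\begin{proof}
 After multiplying by a cutoff function, we may suppose that $K$ is smooth everywhere. There are compact sets $C_i\subset W_i$ such that $T_1K=T_2K=0$ at all points of $(W_1\times W_2)\cap\{\varphi\geq0\}$ outside $C_1\times C_2$. We may assume that $W_1'\subset C_1$. Choose $\chi_i\in C_c^\infty(W_i)$ equal to one near $C_i$.

 By~\eqref{eqn:carleman}, the operator $T_1$ on $C_c^\infty(W_1)$ has left inverses $G_\tau$ which are uniformly bounded on $L^2(W_1,e^{2\tau\varphi_1})$. They commute with differential operators in $y$. Set
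 \[ K_\tau=G_\tau[T_1,\chi_1]K=\chi_1K-G_\tau\chi_1T_1K , \]
 and let $\|\cdot\|_\tau$ be the norm of $L^2(W_1\times W_2,e^{2\tau\varphi})$.

 The function $[T_1,\chi_1]T_2K$ is supported in $\{\varphi\leq0\}$, so $\|T_2K_\tau\|_\tau\leq C$. Likewise, on $\{y\notin C_2\}$ the function $K_\tau-\chi_1K$ and its $y$-derivatives are bounded in $\|\cdot\|_\tau$. The norms $\|\cdot\|_\tau$ and $\|\cdot\|_{\tau+1}$ are uniformly equivalent. Applying~\eqref{eqn:carleman} in $y$ to $\chi_2(K_{\tau+1}-K_\tau)$ therefore gives $\|K_{\tau+1}-K_\tau\|_\tau\leq C$. Hence, as $\tau\to\infty$ through the integers, $K_\tau$ converges in $L^2_{\mathrm{loc}}(\{\varphi>0\})$. The limit $K'$ satisfies $T_2K'=0$, and it equals $\chi_1K$ for $y\notin C_2$.

 Pair $T_1K'$ in the variable $x$ with a test function supported in $W_1'$. The result is annihilated by $T_2$ on a superlevel set of $\varphi_2$, and it vanishes outside $C_2$. No component of this superlevel set lies in $C_2$, since $\varphi_2$ has no critical points. By unique continuation, $T_1K'=0$ for $x\in W_1'$.
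\end{proof}

Rescale the coordinates so that $W=\{|x|<3\}$, and set $\phi_0=x_0-|x|^2$. This function vanishes at the origin and is negative elsewhere on $W\setminus W^+$.

\begin{lem}
 \label{lem:shell}
 Let $K$ be as in Theorem~\ref{thm:continuation}. For each $a\in(0,1)$ there is a ball $U_a\subset\{|x|<a/4\}$ about the origin such that $K$ extends as a joint solution to $U_a\times\{a<|y|<1\}$. The same holds with $x$ and $y$ exchanged.
\end{lem}

\begin{proof}
 Take $W_1=\{|x|<a/4\}$ and $W_2=\{a/2<|y|<2,\ 2y_0<|y|\}$. Let $b$ be a smooth function with $b=1$ on $[a,1]$ and $b(a/2)=b(2)=0$, and set
 \[ \phi_2(y)=b(|y|)+\frac{y_1}{8(|y|-y_0)} . \]
 The second term has absolute value at most $1/4$ on $\overline{W_2}$. It is a multiple of a stereographic coordinate of $y/|y|$, so $\phi_2$ has no critical points there.

 Let $\varphi_2=e^{\mu\phi_2}-e^{\mu/2}$ and $\varphi_1=\mu'(e^{\mu\phi_0}-1)$, with $\mu$ and then $\mu'$ large. Then $\varphi<0$ on the part of $\partial(W_1\times W_2)$ where $x_0\leq0$ and $y_0\leq0$, so Lemma~\ref{lem:hartogs} applies. Also $\varphi>0$ if $x$ is near the origin and $a\leq|y|\leq1$. The overlaps of the resulting solution with $\{y\in W^+\}$ and with $\{x\in W^+\}$ are connected, and unique continuation shows that it agrees with $K$ on them.
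\end{proof}

Recall that if $\hg=e^{2\Psi}g$, then the sectional curvature of a plane $\pi$ satisfies
\begin{equation}
 \label{eqn:sec}
 e^{2\Psi}\sec_{\hg}(\pi)=\sec_g(\pi)-\tr_\pi\nabla^2\Psi-|(\nabla\Psi)^\perp|^2 ,
\end{equation}
where $\perp$ denotes the component orthogonal to $\pi$.

Replace $g$ by $e^{2(c_1\phi_0+c_2|x|^2)}g$. For large $c_1$, the Hessian of $\phi_0$ at the origin is positive on $\ker d\phi_0$, whatever the value of $c_2$. For large $c_2$, the sectional curvatures at the origin are negative. Set $\phi=e^{\mu\phi_0}-1$ with $\mu$ large. We may thus assume from now on that, near the origin,
\begin{equation}
 \label{eqn:convex}
 \sec_g<0,\qquad\nabla^2\phi>0,\qquad\phi(0)=0,\qquad\phi<0\text{ on }\{x_0\leq0\}\setminus\{0\} .
\end{equation}

\begin{prop}
 \label{prop:extension}
 The function $K$ of Theorem~\ref{thm:continuation} extends as a joint solution off the diagonal in a neighborhood of $(0,0)$.
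\end{prop}

\begin{proof}
 Let $V=B(0,2\rho)\Subset\{|x|<1\}$ be a small strictly convex geodesic ball on whose closure~\eqref{eqn:convex} holds. Choose $a$ with $\{|y|\leq a\}\subset B(0,\rho/4)$, and choose a ball $U\Subset U_a$ about the origin. By Lemma~\ref{lem:shell}, there is also a ball $U'\Subset U$ about the origin such that $K$ extends to $x$ near $\partial U$ and $y\in U'$. Thus, for $x$ near $\partial U$, the function $K(x,\cdot)$ is defined on $V\setminus(C_0\cup\{x\})$, where
 \[ C_0=\{|y|\leq a,\ y_0\leq0\}\setminus U' . \]
 Note that $\partial U\setminus W^+\subset C_0$.

 Choose $\epsilon>0$ so that $\phi<-\epsilon$ on $C_0$, and so that the outward derivative of $\phi$ is positive on $\partial V\cap\{\phi\geq-\epsilon\}$. The latter is possible by strict convexity. Let $\gamma$ be a smooth convex function which vanishes exactly on $(-\infty,-\epsilon]$, and set $g_\lambda=e^{2\lambda\gamma(\phi)}g$ for $\lambda\geq0$. By~\eqref{eqn:sec}, $g_\lambda$ is negatively curved, and $\partial V$ is strictly convex for it. By the Cartan--Hadamard theorem, any two points of $V$ are joined by a unique geodesic, and the distance $d_\lambda$ is smooth off the diagonal. It is continuous and nondecreasing in $\lambda$. For $x\in\overline U$, the set $\{d_\lambda(x,\cdot)\leq\rho\}$ is a compact geodesic ball in $V$ with connected complement.

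 Call $\lambda$ \emph{good} if there is a joint solution on $\{(x,y)\in U\times V: d_\lambda>\rho\}$ which equals $K$ for $y$ near $\partial V$. Such a solution is unique, by unique continuation in $y$. The good values therefore form a closed interval containing zero. We show that this interval is open in $[0,\infty)$.

 Let $\lambda$ be good, and let $(x_\ast,y_\ast)\in\overline U\times V$ satisfy $d_\lambda(x_\ast,y_\ast)=\rho$. We claim that the solution extends across $\{d_\lambda=\rho\}$ at this point. If $x_\ast\in W^+$, the original $K$ provides the extension. If $x_\ast\in\partial U\setminus W^+$, then $x_\ast\in C_0$. The set $C_0$ lies in the convex set $\{\phi\leq-\epsilon\}\cap B(0,\rho/4)$, on which $g_\lambda=g$. Hence $d_\lambda(x_\ast,\cdot)\leq\rho/2$ on $C_0$, and the first paragraph provides the extension.

 Suppose that $x_\ast\in U$. Use $g_\lambda$-normal coordinates $z_1$ at $x_\ast$ and $z_2$ at $y_\ast$, and let $\nu_1,\nu_2$ be the gradients of $d_\lambda$ there. By the second variation formula, the Hessian of $d_\lambda$ is at least $c(|z_1^\perp|^2+|z_2^\perp|^2)$, where $z_i^\perp$ is the component orthogonal to $\nu_i$. For small $\epsilon'>0$, the functions
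 \[ \varphi_i=\lp\nu_i,z_i\rp+\epsilon'\bigl(2|z_i^\perp|^2-\lp\nu_i,z_i\rp^2\bigr) \]
 are Carleman weights near $z_i=0$, and they satisfy
 \[ d_\lambda-\rho\geq\varphi_1+\varphi_2+c'(|z_1|^2+|z_2|^2),\qquad c'>0. \]
 Apply Lemma~\ref{lem:hartogs} on balls of small radius $r_0$, with the weight $\varphi_1+\varphi_2+c'r_0^2/2$. We obtain a joint solution defined near $(x_\ast,y_\ast)$. By unique continuation along the segment $z_1=0$, $z_2\in(0,r_0)\nu_2$, it agrees with the given solution on the side $d_\lambda>\rho$. This proves the claim.

 Choose the local extensions on product boxes in a collar of $\{d_\lambda=\rho\}$. Each component of an overlap meets $\{d_\lambda>\rho\}$, so they patch together. By compactness, the solution extends to $\{d_\lambda>\rho'\}$ for some $\rho'<\rho$. Hence slightly larger values of $\lambda$ are good.

 Thus every $\lambda$ is good. If $\phi(x)>-\epsilon$ and $y\neq x$, then $d_\lambda(x,y)\to\infty$, and this gives the extension near $(0,0)$. It agrees with $K$ for $x\in W^+$ by unique continuation in $y$, and then for $y\in W^+$ by unique continuation in $x$.
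\end{proof}

\section{Estimates near the diagonal}
\label{sec:estimates}

We now prove the bound in Theorem~\ref{thm:continuation}. Let $U$ be a small geodesic ball about the origin on which~\eqref{eqn:convex} holds and such that $K$ is defined off the diagonal in $U\times U$. Fix $\chi\in C_c^\infty(U)$ equal to one near the origin.

Add to $\phi$ a small positive constant, and also a convex increasing function of the distance to the origin which vanishes on $\supp\chi$ and is large near $\partial U$. We obtain a strictly convex function $\omega$ and a number $t_1>0$ such that
\[ \omega(0)>0,\qquad\omega<0\text{ on }\supp d\chi\setminus W^+,\qquad\supp\chi\subset V:=\{\omega<t_1\}\Subset U . \]
Fix $t_0<\min(0,\inf\omega)$ and a smooth nonincreasing function $\mu_0$ which vanishes exactly on $[0,\infty)$. For $\varepsilon>0$ small and $\lambda\geq1/\varepsilon$, set
\[ \mu(t)=\varepsilon\mu_0(t)+\frac{t_1-t}{\lambda},\qquad\Psi=-3\log\bigl(\varepsilon\mu_0(t_0)\bigr)+\int_{t_0}^\omega\frac{dt}{\mu(t)} , \]
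and define on $V$
\[ r=e^{-\Psi},\qquad\Lambda=\frac1{\mu(\omega)},\qquad\vartheta=r\Lambda,\qquad\hg=r^{-2}g . \]
Constants are always independent of $\lambda$, and they are independent of $\varepsilon$ until $\varepsilon$ is fixed. Since $-C\varepsilon\leq\mu'\leq0$, the quantity $r\Lambda^3$ is a decreasing function of $\omega$. Hence
\begin{equation}
 \label{eqn:scales}
 \Lambda\geq c/\varepsilon,\qquad r\Lambda^3\leq1,\qquad\vartheta^3\leq r^2,\qquad\vartheta^2\leq r\leq\vartheta\leq C\varepsilon^2 .
\end{equation}

Let $q=\frac12d_{\hg}(x,y)^2$ and $\mU=\{q<1\}\subset V\times V$. Through Lemma~\ref{lem:koszul}, all norms, derivatives and adjoints on $\mU$ refer to $\hg\oplus\hg$, and $r$ and $\vartheta$ are evaluated at $x$. Set
\[ \nabla_\pm u=(\nabla_xu,\pm\nabla_yu),\qquad\Delta_\pm=\Delta_x\pm\Delta_y,\qquad Y_\pm=\nabla_\pm q . \]
Let $\nabla_zu$ be the sum of $\nabla_xu$ and $\nabla_yu$, identified by parallel transport along the geodesic from $x$ to $y$. Let $\nabla^\perp u$ denote the components of $\nabla_xu$ and $\nabla_yu$ orthogonal to that geodesic. Since the vector fields $Y_\pm$ move $x$ and $y$ along this geodesic,
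\begin{equation}
 \label{eqn:Y}
 Y_+q=4q,\qquad Y_-q=0,\qquad[Y_+,Y_-]=2Y_- .
\end{equation}

\begin{lem}
 \label{lem:geometry}
 For $\varepsilon$ small, the following hold on $\mU$.
 \begin{enumerate}
  \item The function $q$ is smooth with bounded derivatives. The $xx$ and $yy$ blocks of $\nabla^2q$ are $\hg+O(\vartheta^2)$. The function $\Delta_-q$ and its derivatives are $O(\vartheta^3)$. Moreover, $|\nabla^i\Psi|\leq C_i\vartheta^i$ for $i\geq1$, and $r(y)$ is comparable to $r(x)$.
  \item We have $\nabla^2q\geq0$, $\Delta_+q\geq2(n+1)$, and
  \[ \nabla^2q(\nabla_-u,\nabla_-u)\geq|\nabla_zu|^2+c\varepsilon^{-1}r^2q|\nabla^\perp u|^2 . \]
  \item For all $u\in C_c^\infty(\mU)$, we have $\int r^2u^2\leq C\varepsilon\int|\nabla_zu|^2$.
 \end{enumerate}
\end{lem}

\begin{proof}
 The $g$-ball of radius $1/\Lambda(x)$ about $x$ lies in $V$. On it $\Lambda$ is comparable to $\Lambda(x)$, and the $i$-th $g$-derivatives of $\Psi$ are $O(\Lambda^i)$. Thus the constant multiple $\vartheta(x)^2\hg$ has uniformly bounded geometry on a ball of fixed radius about $x$. In any metric, $\Delta_yq-(n+1)$ vanishes to second order on the diagonal, and its quadratic term is unchanged when $x$ and $y$ are exchanged. Hence $\Delta_-q$ vanishes to third order. Rescaling gives (1).

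 Since $\nabla_g^2\Psi\geq c\Lambda g$, equation~\eqref{eqn:sec} gives $\sec_{\hg}\leq-cr^2\Lambda$. If $\mathsf J$ is the Jacobi field along the geodesic $\gamma\colon[0,1]\to V$ with endpoint values $(v_1,v_2)$, then
 \[ \nabla^2q\bigl((v_1,v_2),(v_1,v_2)\bigr)=\int_0^1\bigl(|\mathsf J'|^2-\sec_{\hg}(\mathsf J,\dot\gamma)\,|\mathsf J\wedge\dot\gamma|^2\bigr) . \]
 In a parallel frame, the first term is at least $|v_2-v_1|^2$, and $\mathsf J^\perp$ is affine up to a relative error $O(\vartheta^2)$. This gives (2); the bound for $\Delta_+q$ follows by taking the trace.

 Let $v$ be the $\hg$-gradient of $\Psi$ at $x$. Let $\mathcal Z$ be the vector field on $\mU$ whose components are $v$ and its parallel transport to $y$. Then $\mathcal Zu=\lp v,\nabla_zu\rp$, and
 \[ \dv\mathcal Z-|v|^2=r^2\bigl(\Delta_g\Psi+(n-2)|d\Psi|_g^2\bigr)+O(\vartheta^3)\geq c\varepsilon^{-1}r^2 . \]
 Expanding $\int|\nabla_zu+uv|^2\geq0$ gives (3).
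\end{proof}

In the variable on which $T_i$ acts, set $\widehat T_i=r^{\frac{n+3}{2}}T_ir^{-\frac{n-1}{2}}$. By the conformal covariance of $L_2$ and~\eqref{eqn:scales}, both $\widehat T_i$ and its adjoint differ from $\Delta_{\hg}$ by first-order operators with coefficients $O(r)$. For a large constant $s$, set
\[ w=(1-q)^{-1},\qquad\Phi=\frac s3w^3,\qquad\tau=\frac{d\Phi}{dq}=sw^4,\qquad|u|_1^2=|\nabla u|^2+\tau^2|u|^2 . \]
The operators $\sT_i=e^\Phi\widehat T_ie^{-\Phi}$ commute.

\begin{lem}
 \label{lem:koszul}
 There are $s$ and $\varepsilon$ such that, for all $\lambda\geq1/\varepsilon$ and all $\alpha_1,\alpha_2,v\in C_c^\infty(\mU)$,
 \begin{align}
  \label{eqn:koszul} \|r\alpha_1\|^2&\leq C\|\sT_1\alpha_1+\sT_2\alpha_2\|^2+C\|\sT_2^\ast\alpha_1-\sT_1^\ast\alpha_2\|^2,\\
  \label{eqn:coercive} \int\tau|v|_1^2&\leq C\|(\sT_1+\sT_2)v\|^2 .
 \end{align}
\end{lem}

\begin{proof}
 We first replace each $\widehat T_i$ by $\Delta_{\hg}$, so that the functions may be taken to be scalar. Define the symmetric operator $\mathcal S=\Delta_++4q\tau^2$ and the skew operators $\mN_\pm=\tau Y_\pm+\frac12\Delta_\pm\Phi$. Then
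 \[ \mP:=e^\Phi\Delta_+e^{-\Phi}=\mathcal S-2\mN_+,\qquad\mQ:=e^\Phi\Delta_-e^{-\Phi}=\Delta_--2\mN_- . \]
 Write $\alpha_1=b+a$ and $\alpha_2=b-a$. The sum of the two squared norms on the right of~\eqref{eqn:koszul} is
 \begin{equation}
  \label{eqn:expand}
  \mathcal K=\|\mQ a\|^2+\|\mP^\ast a\|^2+\|\mP b\|^2+\|\mQ^\ast b\|^2+2\lp[\mP^\ast,\mQ]a,b\rp .
 \end{equation}
 For any vector field $Y$, integration by parts gives
 \begin{multline}
  \label{eqn:commutator}
  \bigl\lp[Y+\tfrac12\dv Y,\Delta_\pm]a,b\bigr\rp\\=\int\lp\nabla_{\nabla_\pm a}Y,\nabla b\rp+\lp\nabla_{\nabla_\pm b}Y,\nabla a\rp-\tfrac12(\Delta_\pm\dv Y)ab .
 \end{multline}
 Primes denote derivatives in $q$. Until $s$ is fixed, constants are independent of it. Note that
 \begin{equation}
  \label{eqn:tau}
  \tau+\tau'+\tau''+\tau'''\leq Cs^{-1}\tau^2,\qquad(\tau')^2\leq Cs^{-1}\tau^3 .
 \end{equation}
 Since $\Delta_-\Phi=\tau\Delta_-q$, we also have $|\Delta_\pm\Delta_-\Phi|\leq C\vartheta^3\tau^2$.

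 \emph{Step 1: the diagonal terms.} By~\eqref{eqn:commutator},
 \begin{equation}
  \label{eqn:P_norm}
  \|\mP b\|^2-I(b)=\|\mathcal Sb\|^2+4\|\mN_+b\|^2=\|\mP^\ast b\|^2+I(b),
 \end{equation}
 where
 \[ I(b)=\int4\nabla^2\Phi(\nabla b,\nabla b)+\bigl(4\nabla^2\Phi(\nabla\Phi,\nabla\Phi)-\Delta_+^2\Phi\bigr)b^2 . \]
 We have $\nabla^2\Phi\geq\tau\nabla^2q$ and $\nabla^2q(\nabla q,\cdot)=2\,dq$. Hence $I(b)\geq\int(32q\tau^3-Cs^{-1}\tau^2)b^2$. Evaluating $\nabla^2q\geq0$ on $\nabla b+\tau b\nabla q$ also gives
 \[ \int\tau\nabla^2q(\nabla b,\nabla b)+8q\tau^3b^2\geq-4\int\tau^2b\,Y_+b=2\int\dv(\tau^2Y_+)b^2\geq4(n+1)\|\tau b\|^2 . \]
 Thus $I(b)\geq(16(n+1)-C/s)\|\tau b\|^2$. By~\eqref{eqn:P_norm}, for large $s$,
 \begin{equation}
  \label{eqn:b}
  \begin{split}
   \|\mP b\|^2&\geq2I(b)\geq\bigl(32(n+1)-C/s\bigr)\|\tau b\|^2,\\
   C\|\mP b\|^2&\geq\|\mathcal Sb\|^2+\|\mN_+b\|^2+\int q\tau^3b^2 .
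  \end{split}
 \end{equation}
 Next define $F\geq0$ by
 \[ F^2=\|\Delta_-a\|^2+4\|\mN_-a\|^2+\int4\nabla^2\Phi(\nabla_-a,\nabla_-a)+|\Delta_-^2\Phi|a^2 . \]
 The analogue of~\eqref{eqn:P_norm} for $\mQ$ has $\int4\nabla^2\Phi(\nabla_-a,\nabla_-a)-(\Delta_-^2\Phi)a^2$ in place of $I$. Therefore
 \begin{equation}
  \label{eqn:a}
  \|\mQ^\ast a\|^2\leq F^2\leq\|\mQ a\|^2+C\int\vartheta^3\tau^2a^2 .
 \end{equation}

 \emph{Step 2: the cross term.} Since $\mP^\ast=\mP+4\mN_+$ and $[\mP,\mQ]=0$, equation~\eqref{eqn:Y} gives
 \[ [\mP^\ast,\mQ]=4[\mN_+,\Delta_-]-8(2\tau+4q\tau')\mN_- . \]
 Write $\equiv$ for equality up to $O(\mathcal R)$, where $\mathcal R=\int\vartheta^2\tau|a|_1|b|_1$. In~\eqref{eqn:commutator} for $[\mN_+,\Delta_-]$, the mixed blocks of $\nabla^2\Phi$ cancel. By Lemma~\ref{lem:geometry}(1),
 \begin{align*}
  \lp[\mN_+,\Delta_-]a,b\rp&\equiv\int2\tau\lp\nabla_-a,\nabla b\rp+\tau'\bigl(Y_+a\,Y_-b+Y_-a\,Y_+b\bigr)\\
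  &\equiv-2\lp\Delta_-a,\tau b\rp+\int Y_-a\,\bigl(2\tau'Y_+b+(4q\tau''+\tau'\Delta_+q)b\bigr).
 \end{align*}
 For the second line, integrate the first term by parts once and the term $\tau'Y_+a\,Y_-b$ twice, using~\eqref{eqn:Y}. Now $Y_-a=\tau^{-1}\mN_-a+O(\vartheta^3a)$. By~\eqref{eqn:tau}, the factor multiplying $Y_-a$ is at most $Cs^{-1}\tau(|\mN_+b|+\tau|b|)$. Thus
 \[ \lp[\mP^\ast,\mQ]a,b\rp\equiv-8\lp\mQ^\ast a,\tau b\rp-32\lp\mN_-a,q\tau'b\rp+O(s^{-1})F\|\mP b\| . \]
 Together with~\eqref{eqn:tau}, \eqref{eqn:b} and~\eqref{eqn:a}, this yields
 \[ \bigl|\lp[\mP^\ast,\mQ]a,b\rp\bigr|\leq\Bigl(\sqrt{\tfrac{2}{n+1}}+Cs^{-1/2}\Bigr)F\|\mP b\|+C\mathcal R . \]
 Since $n\geq2$, we can fix $s$ so that the coefficient is at most $9/10$. By~\eqref{eqn:expand},
 \begin{equation}
  \label{eqn:almost}
  \mathcal K\geq\frac1{10}\bigl(F^2+\|\mP b\|^2\bigr)+\|\mP^\ast a\|^2-C\int\tau\bigl(\vartheta^3|a|_1^2+\vartheta|b|_1^2\bigr).
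 \end{equation}

 \emph{Step 3: the full gradients.} By~\eqref{eqn:b}, we have $\int\tau^3b^2\leq C\|\mP b\|^2$. Pairing $\mathcal Sb$ with $\tau b$ then gives
 \begin{equation}
  \label{eqn:b_full}
  \int\tau|b|_1^2\leq C\|\mP b\|^2 .
 \end{equation}
 We claim that
 \begin{equation}
  \label{eqn:a_full}
  \int\tau|a|_1^2\leq C\int|\mP^\ast a|^2+\tau|\nabla_za|^2+\tau q|\nabla^\perp a|^2+a^2 .
 \end{equation}
 Apply the second equality of~\eqref{eqn:P_norm} to $u=\tau^{-1/2}a$. Since $|\nabla^2\Phi|\leq Cw\tau$, it gives
 \[ \|\mathcal Su\|^2+\int\tau|Y_+a|^2\leq C\|\mP^\ast a\|^2+C\int w|a|_1^2 . \]
 Pointwise, $q|\nabla a|^2\leq C(|Y_+a|^2+|\nabla_za|^2+q|\nabla^\perp a|^2)$. This bounds $\int q\tau|\nabla a|^2$, and pairing $\mathcal Su$ with $\tau^2u$ then bounds $\int q\tau^3a^2$. On $\{q\leq1/2\}$ we have $\tau\leq Cw$. We obtain~\eqref{eqn:a_full} with $w|a|_1^2$ in place of $a^2$. Since $w/\tau\to0$ as $q\to1$, this term is absorbed outside a fixed set $\{q\leq q_0\}$ with $q_0<1$. On that set, Caccioppoli's inequality bounds its integral by $C(\|\mP^\ast a\|^2+\|a\|^2)$. This proves~\eqref{eqn:a_full}.

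 Apply~\eqref{eqn:a_full} to $ra$. The terms in which $r$ is differentiated contribute $O(\int\vartheta^2r^2\tau|a|_1^2)$ and are absorbed. Lemma~\ref{lem:geometry}(2) and (3) then give
 \[ \int r^2\tau|a|_1^2\leq C\varepsilon\bigl(F^2+\|\mP^\ast a\|^2\bigr). \]
 Insert this and~\eqref{eqn:b_full} into~\eqref{eqn:almost}, and use~\eqref{eqn:scales}. For small $\varepsilon$,
 \[ \mathcal K\geq c\int\tau\bigl(\varepsilon^{-1}r^2|a|_1^2+|b|_1^2\bigr). \]
 Finally, the lower order terms of the $\sT_i$ and their adjoints have squared norm at most $C\int r^2(|a|_1^2+|b|_1^2)$. For small $\varepsilon$ they are absorbed here and in~\eqref{eqn:b_full}. This proves~\eqref{eqn:koszul} and~\eqref{eqn:coercive}.
\end{proof}

Fix these values of $s$ and $\varepsilon$. Note that $r\geq e^{-C\lambda}$ on $\supp\chi$. Let $T_i^t$ denote the transpose of $T_i$ with respect to $g$.

\begin{lem}
 \label{lem:solve}
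 Let $\beta\in L^2(\mU)$ be supported in $\{x\in\supp\chi\}$ and satisfy $T_2^t\beta=0$. Then there is a $\Xi\in L^2_{\mathrm{loc}}(\mU)$ with $T_1^t\Xi=\beta$ and $T_2^t\Xi=0$, whose $L^2$ norm on $\{x\in\supp\chi,\ q\leq\frac12\}$ is at most $e^{C\lambda}\|\beta\|$.
\end{lem}

\begin{proof}
 Set $\beta'=e^{-\Phi}r(x)^{\frac{n+3}{2}}r(y)^{\frac{n-1}{2}}\beta$, so that $\sT_2^\ast\beta'=0$. By~\eqref{eqn:koszul} and the Hahn--Banach theorem, there are $u,v\in L^2(\mU)$, of norm at most $C\|\beta'/r\|$, such that
 \[ \sT_1^\ast u+\sT_2v=\beta',\qquad\sT_2^\ast u-\sT_1v=0 . \]
 If $v=0$, then $\Xi=(r(x)r(y))^{-\frac{n-1}{2}}e^\Phi u$ is the required solution.

 Eliminating $u$ gives the elliptic equation $(\sT_1^\ast\sT_1+\sT_2^\ast\sT_2)v=0$, so $v$ is smooth. Let $\zeta_0\in C_c^\infty(\bR;[0,1])$ equal one near zero, and set $\zeta=\zeta_0(w/l)\zeta_0(\Psi(x)/l)$. Then $\zeta\in C_c^\infty(\mU)$, $|\nabla^i\zeta|\leq Cw^i$ for $i\leq2$, and the sets $\{\zeta=1\}$ exhaust $\mU$ as $l\to\infty$. Test the equation with $\zeta^{12}v$, and apply~\eqref{eqn:coercive} to $\zeta^6v$. This gives
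 \begin{equation}
  \label{eqn:cutoff}
  \sum_i\|\zeta^6\sT_iv\|^2+\int\zeta^{12}\tau|v|_1^2\leq C\int_{\{\zeta<1\}}w^2\zeta^{10}|v|_1^2+w^4\zeta^8|v|^2 .
 \end{equation}
 Pairing $(\sT_1+\sT_2)v=\Delta_+v+O(\tau|v|_1)$ with $w^2\zeta^{10}v$ bounds the right side by
 \[ C\sum_i\|\zeta^6\sT_iv\|\,\|w^2\zeta^4v\|+C\int\bigl((w\zeta)^{10}+(w\zeta)^4\bigr)|v|^2 . \]
 The left side of~\eqref{eqn:cutoff} dominates $\int(w\zeta)^{12}|v|^2$. By Young's inequality it is therefore at most $C\|v\|^2$, uniformly in $l$. Hence $\int\tau|v|_1^2<\infty$. The right side of~\eqref{eqn:cutoff} then tends to zero as $l\to\infty$, so $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continuation}]
 All pairings now refer to $g$. Let $\theta$ be a smooth function of $q$ with $\theta=0$ for $q\leq\frac14$ and $\theta=1$ for $q\geq\frac12$. Set $k_i=T_i(\theta K)$. These functions are supported in $\{\frac14\leq q\leq\frac12\}$, and $T_1k_2=T_2k_1$.

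 Let $\beta$ and $\Xi$ be as in Lemma~\ref{lem:solve}, and suppose that $\chi(x)=1$ on $\supp\beta$. Then
 \[ \lp k_2,\beta\rp=\lp T_1(\chi k_2),\Xi\rp=\lp[T_1,\chi]k_2,\Xi\rp+\lp T_2(\chi k_1),\Xi\rp=\lp[T_1,\chi]k_2,\Xi\rp . \]
 The set $\supp d\chi$ is the union of a compact subset of $\{\omega<0\}$ and a compact subset of $W^+$. On the first, $r$ is bounded below independently of $\lambda$, so only values of $K$ at a fixed distance from the diagonal occur. On the second, $r\geq e^{-C\lambda}$, and $K$ has polynomial growth by hypothesis; so do its derivatives, by interior estimates. Hence
 \begin{equation}
  \label{eqn:moment}
  |\lp k_2,\beta\rp|\leq e^{C\lambda}\|\beta\| .
 \end{equation}

 Fix a ball $U_1$ about the origin on which $\chi=1$ and $\omega\geq\omega(0)/2$, and which is so small that $T_2^t$ has a Dirichlet Green's function. On $U_1$ we have $r\leq e^{-c\lambda}$. Fix $\chi_1\in C_c^\infty(U_1)$ equal to one near the origin.

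 Let $x_\ast\neq y_\ast$ be close to the origin, at distance $\ell$ from each other. Take $\lambda=C_1\log(1/\ell)$, with $C_1$ so large that $q(x,y)<1$ implies $d_g(x,y)<\ell/4$ for $x\in B(x_\ast,\ell/4)$. Let $u$ be the Dirichlet solution of $T_2^tu=\delta_{y_\ast}e$ on $U_1$, where $e$ is a unit vector. Let $\varphi\in C_c^\infty(B(x_\ast,\ell/4))$. Then~\eqref{eqn:moment} applies to $\beta=\varphi\otimes u$, and
 \[ \int\lp K(x,y_\ast),\varphi(x)\otimes e\rp\,dx=\lp T_2(\chi_1(y)\theta K),\beta\rp=\lp k_2,\beta\rp+\lp[T_2,\chi_1]K,\beta\rp . \]
 The last term only involves $K$ at a fixed distance from the diagonal. Thus the $L^2$ norm of $K(\cdot,y_\ast)$ on $B(x_\ast,\ell/4)$ is at most $C\ell^{-C}$. Interior estimates for $T_1$ give the pointwise bound.
\end{proof}

\section{The Einstein equation in the interior}
\label{sec:interior}

We first convert Theorem~\ref{thm:continuation} into a statement about differential operators.

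\begin{prop}
 \label{prop:local}
 Let $W$ be an interior coordinate ball in a compact manifold satisfying~\eqref{eqn:kernel}, with Green's function $G$. Let $R$ be a smooth differential operator of order at most three on $W$ which vanishes on $W^+$. Suppose that $K\in C^\infty(W\times W^+)$ vanishes on $W^+\times W^+$ and satisfies
 \begin{equation}
  \label{eqn:K}
  L_xK=R_xG,\qquad L_yK=0 .
 \end{equation}
 Then near the origin there is a smooth operator $\sA=b\Delta+(\text{lower order terms})$, vanishing on $W^+$, such that $L\sA u=Ru$ for every local solution of $Lu=0$.
\end{prop}

\begin{proof}
 Extend $K$ by zero to $W^+\times W$. Since $R_xG$ is a first-order expression in $\mJ_{2,x}G$, the function
 \[ \mathbf K=\bigl(\mJ_{1,x}\mJ_{1,y}K,\ \mJ_{2,x}\mJ_{1,y}G\bigr) \]
 is, off the diagonal, a joint solution for a pair of operators of Laplace type. It has polynomial growth over $W^+\times W^+$ because $G$ does. Extend $\mathbf K$ by Theorem~\ref{thm:continuation}, and continue to denote its first component by $K$.

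 Apply $L_y$ to those components of $\mathbf K$ which correspond to the first entry of $\mJ_{1,y}$. The result is annihilated by $T_1$ and vanishes for $x\in W^+$, so it vanishes. In particular, $L_yK=0$. Then $L_xK-R_xG$ is annihilated by $L_y$ and vanishes for $y\in W^+$. Thus~\eqref{eqn:K} holds off the diagonal in $U\times U$.

 By the polynomial bound, $K$ extends across the diagonal as a distribution: subtract from each test function a Taylor polynomial in $y-x$ of sufficiently high degree. This extension vanishes for $x\in W^+$. Identify kernels with operators. The kernels of $\sA=KL$ and $\mathsf B=LK-RG$ are supported on the diagonal. They are therefore differential operators of finite order with distributional coefficients. Moreover, $\sA=0$ on $W^+$, and
 \begin{equation}
  \label{eqn:LA}
  L\sA=R+\mathsf BL .
 \end{equation}

 We reduce the order of $\sA$ modulo left multiples of $L$. By the decomposition of symbols into harmonic polynomials, every operator is congruent to a unique operator of the form
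 \[ \sum_i\bigl(a_i\cdot\nabla^i+b_i\cdot\nabla^i\Delta\bigr), \]
 where $a_i,b_i$ are tracefree symmetric tensors of rank $i$. Regard these tensors as polynomials in $\xi$ modulo $|\xi|^2$. Let $\mM_m$ be the set of classes with $a_i=0$ for $i>m$ and $b_i=0$ for $i>m-1$, and call $(a_m,b_{m-1})$ the \emph{leading pair}. Suppose that $\sA'$ and $\sA''$ have orders at most $m$ and $m-1$. Since $\Delta^2$ is congruent to a second-order operator, $\sA'+\sA''\Delta$ lies in $\mM_m$, and its leading pair consists of the symbols of $\sA'$ and $\sA''$.

 Let $e$ be the principal symbol of $L-\Delta^2$, and set $\sX a=2\xi^i\nabla_ia$. We have
 \[ \Delta(\sA'+\sA''\Delta)\equiv\bigl([\Delta,\sA']-\sA''(L-\Delta^2)\bigr)+\bigl(\sA'+[\Delta,\sA'']\bigr)\Delta . \]
 Hence, if $\sA\in\mM_m$ has leading pair $(a,b)$, then $\Delta\sA\in\mM_{m+1}$ has leading pair
 \begin{equation}
  \label{eqn:ck1}
  a'=\sX a-eb,\qquad b'=a+\sX b .
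 \end{equation}
 Suppose that $m\geq2$. Since $R\in\mM_3$, equation~\eqref{eqn:LA} shows that the leading pair of $L\sA\in\mM_{m+2}$ vanishes:
 \begin{equation}
  \label{eqn:ck2}
  \sX a'-eb'+ea=0,\qquad a'+\sX b'+eb=0 .
 \end{equation}
 Equations~\eqref{eqn:ck1} and~\eqref{eqn:ck2} form a homogeneous linear system for $(a,b,a',b')$ with principal part $\sX$. Its symbol at a complex covector $\zeta\neq0$ is multiplication by $2\lp\zeta,\xi\rp$ modulo $|\xi|^2$. This is injective, because $|\xi|^2$ is irreducible in $n+1\geq3$ variables. The system is therefore elliptic and of finite type~\cite{Spencer}: its solutions are smooth, and their derivatives of some fixed order are linear combinations of lower derivatives. Our solution vanishes on $U\cap W^+$, so it vanishes on $U$. Thus $\sA\in\mM_{m-1}$.

 By induction $\sA\in\mM_1$. Replace $\sA$ by its normal form, which has the required shape and vanishes on $W^+$. By~\eqref{eqn:LA}, $L\sA u=Ru$ whenever $Lu=0$, and so $\sA u$ is smooth. Lemma~\ref{lem:jets} now shows that the coefficients of $\sA$ are smooth.
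\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 Suppose that (3) holds. The local operators $D_\sigma$ define an operator $D$ on $X$ with $LD=D^\ast L$. By Lemma~\ref{lem:D_boundary} and~\eqref{eqn:kernel},
 \begin{equation}
  \label{eqn:projection}
  Du_{f,\psi}=u_{0,\psi} ,
 \end{equation}
 and so $\mC f=B_2Du_{f,0}=0$. Thus (2) holds. By Lemma~\ref{lem:jets}, equation~\eqref{eqn:projection} determines $D$, and hence $\Theta$. Clearly (2) implies (1).

 Suppose that (1) holds. Shrink $\Gamma$ as in Proposition~\ref{prop:formal}, and define $\Pi\colon\mH_\Gamma\to\mH_\Gamma$ by $\Pi u_{f,\psi}=u_{0,\psi}$. Call $p\in X$ \emph{regular} if near $p$ there is a smooth solution of $Z(\sigma)=0$ such that $D_\sigma u=\Pi u$ for all $u\in\mH_\Gamma$. By Lemma~\ref{lem:jets}, the operators $D_\sigma$ and the functions $\sigma^2$ patch together on the open set of regular points. Denote the results by $D$ and $\Theta$.

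 We use the following observation twice. Suppose that $\Pi$ agrees on $\mH_\Gamma$, near $p$, with a smooth operator $\Pi'=-\frac12\Theta'\Delta+(\text{lower order terms})$. The operator $4\Pi'(\Pi'-1)-(\Theta')^2L$ has order at most three, and it annihilates $\mH_\Gamma$ because $\Pi^2=\Pi$. It therefore vanishes. Hence $p$ is regular as soon as $\Theta'$ satisfies one of the two conditions of Lemma~\ref{lem:converse}.

 \emph{Step 1: a point $p_0\in\Gamma$ is regular.} Let $\sigma_0$ be the defining function of Proposition~\ref{prop:formal}, and let $R$ be the associated operator. Extend $g$ smoothly, and enlarge $X$ to $\widetilde X$ by pushing the boundary outwards over a compact subset of $\Gamma$, so that $p_0$ becomes an interior point. If the displacement is small in $C^\infty$, then $\widetilde X$ satisfies~\eqref{eqn:kernel}. Let $\widetilde G$ be its Green's function.

 Choose a coordinate ball $W$ centered at $p_0$ with $W^+=W\setminus X$. For $y\in W^+$, the restriction of $\widetilde G(\cdot,y)$ to $X$ lies in $\mH_\Gamma$. On $W\cap X$, set
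 \[ K(\cdot,y)=(D_{\sigma_0}-\Pi)\widetilde G(\cdot,y) . \]
 Both $K$ and $R$ are flat on $\Gamma$, so they extend smoothly by zero to $x\in W^+$. They satisfy~\eqref{eqn:K} with $\widetilde G$ in place of $G$. Let $\sA$ be given by Proposition~\ref{prop:local}, and set $\Pi'=D_{\sigma_0}-\sA$. For $u\in\mH_\Gamma$, the function $\Pi'u-\Pi u$ is annihilated by $L$ near $p_0$ and is flat on $\Gamma$, so it vanishes near $p_0$. Since $\sA$ is flat on $\Gamma$, the point $p_0$ is regular, with $\sigma$ a defining function.

 \emph{Step 2: every interior point is regular.} Let $\Omega$ be the component of the set of regular interior points which is adjacent to $p_0$. We claim that
 \begin{equation}
  \label{eqn:DG}
  DG\varphi=GD^\ast\varphi\quad\text{on $\Omega$, for all }\varphi\in C_c^\infty(\Omega).
 \end{equation}
 Set $v=G\varphi$ and $v'=GD^\ast\varphi$. For $f,\psi\in C_c^\infty(\Gamma)$, equation~\eqref{eqn:green} gives
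 \[ -\oint_M(fB_3v'+\psi B_2v')=\int_Xu_{f,\psi}D^\ast\varphi=\int_Xu_{0,\psi}\varphi=-\oint_M\psi B_2v . \]
 Thus $B_3v'=0$ and $B_2v'=B_2v$ on $\Gamma$. By Lemma~\ref{lem:D_boundary}, $Dv-v'$ has zero Cauchy data near $p_0$. Since $LD=D^\ast L$, it is annihilated by $L$ on $\Omega$. This proves~\eqref{eqn:DG}.

 Suppose that $\Omega$ is not the whole interior. Then there is a small open geodesic ball $B\subset\Omega$ whose closure lies in the interior and contains a point $p\notin\Omega$. Since $B$ is simply connected, $\Theta=\sigma_0^2$ on $B$ for a single solution of $Z(\sigma_0)=0$. This solution is smooth up to $\partial B$. Extend it arbitrarily to a smooth function near $\overline B$. The associated operator $R$ vanishes on $B$.

 Choose a coordinate ball $W$ centered at $p$ with $W^+=W\cap B$. Let $K$ be the kernel of $D_{\sigma_0}G-GD_{\sigma_0}^\ast$ on $W\times W^+$. By~\eqref{eqn:DG} it vanishes on $W^+\times W^+$, and so it is smooth. It satisfies~\eqref{eqn:K} by the definition of $R$. Let $\sA$ be given by Proposition~\ref{prop:local}, and set $\Pi'=D_{\sigma_0}-\sA$. For $u\in\mH_\Gamma$, the function $\Pi'u-\Pi u$ is annihilated by $L$ near $p$ and vanishes on $W^+$, so it vanishes near $p$. Since $\sA$ is flat at $p$, the point $p$ is regular. Hence $p\in\Omega$, a contradiction.

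 \emph{Step 3: $\Theta$ vanishes on $M$.} On a small half-ball at any boundary point, $\Theta$ is the square of a solution of $Z(\sigma)=0$, and this solution extends smoothly to $M$. Suppose that $\sigma\neq0$ on a nonempty open set $\Gamma'\subset M$. After shrinking $\Gamma'$, choose a nonzero $u\in\mH_\Gamma$ whose Dirichlet data vanish on $\Gamma'$. Along $\Gamma'$, both $u$ and $Du=\Pi u$ are $O(t^2)$, where $t$ is the distance to $M$. Since $D$ is elliptic there, $u=O(t^4)$. Then $u=0$ by unique continuation, a contradiction. Thus (3) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pe}]
 Suppose that $\mC=0$ and that the interior zero set $\Sigma$ of $\Theta$ is nonempty. Cut $X$ along $\Sigma$. Any piece $X_0$ which meets $M$ is a Poincar\'e--Einstein manifold with disconnected conformal infinity.

 By the theorems of Witten and Yau~\cite{WittenYau} and of Cai and Galloway~\cite{CaiGalloway}, a conformal infinity with a component of nonnegative scalar curvature is connected. This contradicts the first hypothesis. Under the second hypothesis, conformal covariance gives
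 \[ \int_{X_0}\Bigl(|\nabla v|^2-\frac{n^2-1}{4}v^2\Bigr)\geq\lambda_1(L_2)\int_{X_0}\Theta v^2 \]
 for all $v\in W^{1,2}(X_0)$, computed in the Einstein metric. The essential spectrum begins at $n^2/4$~\cite{Mazzeo}. Hence the bottom of the spectrum is greater than $\frac{n^2-1}{4}\geq n-1$. By a theorem of Wang~\cite{Wang}, the conformal infinity is then connected, again a contradiction. Thus $\Sigma=\emptyset$, and $\Theta^{-1}g$ is Poincar\'e--Einstein. The converse is part of Theorem~\ref{thm:main}.

 Whenever $\mC=0$, equations~\eqref{eqn:projection} and~\eqref{eqn:D_conj} give $u_{0,\psi}=-\sigma w$ with $L_2w=0$ and $w|_M=\psi$. Hence $\mB_1$ is the conformal Dirichlet-to-Neumann operator of $L_2$. Suppose that $B_2u=2P_1B_1u$ on $\ker L$. Then $\mC=0$, and the operator~\eqref{eqn:schrodinger} has the same Cauchy data as $L_2$. On a fixed manifold the Cauchy data determine a smooth potential~\cite[Corollary~1.2(ii)]{CFKU}, so $j=0$. Thus $g_+$ and $\Theta^{-1}g$ are conformal metrics of scalar curvature $-n(n+1)$ whose ratio is one on $M$. They coincide by the maximum principle. The converse is~\cite[Theorem~1.4]{Case}.
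\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trace}]
 The function $u_{f,\psi}$ minimizes $\mE_4$ among functions with the same Dirichlet data, and
 \[ \frac12\mE_4(u_{f,\psi})=\oint_M\bigl(f\,\mB_3f+\psi\,\mB_1\psi+\psi\,\mC f\bigr). \]
 The last term is odd in $\psi$, so the inequality holds if and only if $\mC=0$.
\end{proof}

\begin{remark}
 \label{rk:example}
 Interior zeros of $\Theta$ do occur. Let $N$ be a closed hyperbolic surface whose first nonzero eigenvalue exceeds $1/4$. Give $X=N\times[0,3\pi]$ the product metric. Then $\sigma=\sin t$ solves $Z(\sigma)=0$, and $L_2=-\Delta-\frac14$ has trivial Dirichlet kernel.

 To check~\eqref{eqn:kernel}, let $u$ lie in the Dirichlet kernel of $L$. By~\eqref{eqn:D_conj}, $\sigma^{-1}Du$ lies in the Dirichlet kernel of $L_2$, so $Du=0$. Separating variables, each mode of $u$ has the form $w\cos t-w_t\sin t$ with $L_2w=0$. The boundary condition forces $w=0$. Thus $\mC$ is defined and vanishes. By the uniqueness of $\Theta$, the metric $g$ is not a compactification of a single Poincar\'e--Einstein metric.
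\end{remark}

\end{document}
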